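# Existence and onset of chaos in coupled Van der Pol-Duffing oscillators with balanced loss and gain

Claude

*Autonomous unpublished manuscript*

## Abstract

Roy and Ghosh introduced a Hamiltonian and a non-Hamiltonian model of coupled Van der Pol-Duffing (VdPD) oscillators with balanced loss and gain. They observed chaos numerically when the linear coupling $\beta$ exceeds about $1.05$. We prove that both models have compact invariant sets of positive topological entropy. In the Hamiltonian model with a hardening nonlinearity, such sets exist for every $\beta$ slightly above $1$, and their least amplitude is of exact order $\sqrt{\beta-1}$. The loss-gain strength may take any value $|\Gamma|<1/\sqrt2$ outside a set of isolated non-zero points, and the bound $1/\sqrt2$ is sharp. Under an explicit condition on the Van der Pol terms, chaos also occurs for every $\beta$ slightly below $1$, where the origin is linearly stable. The non-Hamiltonian, non-$\mathcal{PT}$-symmetric model is chaotic for every $\beta>1$, with at most one exception, when its asymmetry is small and the loss-gain is at most of the same order.

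## 1 Introduction

In a system with balanced loss and gain, the damping of some degrees of freedom is matched by the amplification of others, so that state-space volume is conserved [1]. The basic example is a pair of linear $\mathcal{PT}$-symmetric oscillators, which has a Hamiltonian with indefinite kinetic energy [2]. Nonlinear systems of this kind can have bounded motion without $\mathcal{PT}$-symmetry.

Ghosh and Roy [3] reported Hamiltonian chaos for a Duffing oscillator coupled to an anti-damped oscillator. Roy and Ghosh [4] made the loss-gain terms space-dependent and obtained two VdPD models, one Hamiltonian and one not. Their computations show regular motion below a coupling $\beta_c\approx1.05$ and chaos above it. They later reported chaos in a Toda lattice with balanced loss and gain [5]. The evidence for chaos in [3, 4] is numerical, and we know of no published proof.

At $\beta=1$ the origin has a double zero eigenvalue and an imaginary pair, a situation called a $0^2i\omega$ resonance. The Hamiltonian normal form there is integrable to every order, so finite-order perturbation theory cannot detect chaos. For the generic resonance, Gelfreich and Lerman [6] gave an asymptotic formula for the exponentially small splitting of the separatrix. Its leading constant is non-zero generically, by analytic dependence on parameters, but no formula for it is known. Jézéquel, Bernard and Lombardi [7] constructed homoclinic orbits to small periodic orbits when the energy is definite on the stable side. Both works assume a cubic term in the Hamiltonian. The Hamiltonian of [4] has no such term, and its energy is indefinite. Splitting also cannot be taken for granted: for a related equation the separatrix closes along a sequence of parameter values [8].

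The second model presents another difficulty, since no conserved energy is available to confine an orbit. Homburg, Lamb and Turaev [9] overcame this for symmetric homoclinic tangles of reversible systems. Here the reversing symmetry $\mathcal{PT}$ is absent.

Our aim is to prove that both models are chaotic. For the Hamiltonian model, we first show that the separatrix splits for every $\beta>1$ when the loss-gain is constant. We expand $\dot x^2$ in powers of $x$, following Kichenassamy and Olver [10], and use the signs of the coefficients. The argument is in the spirit of the non-existence proofs of [11, 12]. We then continue this information analytically in the parameters and in the amplitude, including imaginary amplitudes. Poincaré's area argument and a theorem of Burns and Weiss [13] give the chaos. No exponentially small quantity has to be evaluated. It follows that $1.05$ is not the threshold for the existence of chaos, and that Van der Pol terms can bring small-amplitude chaos into the linearly stable region.

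For the non-Hamiltonian model we derive a return map of the kind known for loops of a saddle-center [14]. It has two channels, one raising the energy and one lowering it. Switching between channels is used in [15] to drive slow variables. We use it to keep the energy bounded.

The article is arranged as follows. Sec. 2 treats the Hamiltonian model, with the linear and perturbative analysis in Secs. 2.1 and 2.2, the exact splitting in Sec. 2.3, and the resulting dynamics in Sec. 2.4. Sec. 3 treats the non-Hamiltonian model. Sec. 4 summarizes the results and their limits.

## 2 Hamiltonian system

In dimensionless variables, the first model of [4] is
$$
\begin{aligned}
&\ddot x+2\Gamma Q\dot x+x+\beta y+\alpha x^3=0,\\
&\ddot y-2\Gamma Q\dot y+y+\beta x+3\alpha x^2y=0,\qquad Q=1-ax^2-by^2 .
\end{aligned}\tag{1}
$$
Its Hamiltonian is
$$
H=(P_x+\Gamma A_x)(P_y+\Gamma A_y)+xy+\tfrac{\beta}{2}(x^2+y^2)+\alpha x^3y,
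$$
where $A_x=y-ax^2y-\frac b3y^3$ and $A_y=-x+\frac a3x^3+bxy^2$. The two brackets equal $\dot y$ and $\dot x$. The model of [3] is the case $a=b=0$. We write
$$
q=2-4\Gamma^2,\qquad \kappa=8\Gamma^2\,[\,q(a+b)-3\alpha\,].\tag{2}
$$
By a *chaotic set* we mean a compact invariant set on which the flow has positive topological entropy.

**Result 1.** *Fix $\alpha>0$ and real $a,b$. There is a set $\mathcal D\subset(-1/\sqrt2,1/\sqrt2)$ which is finite in each compact subinterval, does not contain $0$, and is empty if $a=b=0$. For every other $\Gamma$ in this interval there are $\delta,c,C>0$ with the following properties.*

*(i) For every $\beta\in(1,1+\delta)$, all but finitely many levels $H=E$ with $(\beta-1)^3\le E\le c(\beta-1)$ contain a chaotic set lying within distance $C\sqrt{\beta-1}$ of the origin.*

*(ii) If $\kappa>0$, then for every $\beta\in(1-\delta,1)$ there is a chaotic set lying within distance $C\sqrt{1-\beta}$ of the origin.*

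*(iii) For $\beta\in(1,1+\delta)$, the ball of radius $c\sqrt{\beta-1}$ about the origin contains no chaotic set.*

*If instead $|\Gamma|>1/\sqrt2$, some fixed neighbourhood of the origin contains no chaotic set for any $\beta$ near $1$.*

The rest of this section proves Result 1. Unless stated otherwise, $\beta$ is near $1$ and estimates are uniform for $|\Gamma|\le\Gamma_0$, with $\Gamma_0<1/\sqrt2$ arbitrary.

### 2.1 Linear Stability Analysis

The characteristic polynomial at the origin is $\Lambda^4+q\Lambda^2+1-\beta^2$. Its roots are $\pm\lambda$ and $\pm i\omega$, where
$$
\lambda^2=\frac{2(\beta-1)}q+O\big((\beta-1)^2\big),\qquad \omega^2=q+\lambda^2 .
$$
The origin is thus a center for $\beta<1$ and a saddle-center for $\beta>1$. The phase space splits into a slow and a fast symplectic plane, both analytic in $(\beta,\Gamma)$. Let $H_2$ be the quadratic part of $H$.

**Slow plane.** Take $(s,p)=(x,\dot x)$ as coordinates. The linear flow is $\dot s=p$, $\dot p=\lambda^2s$, so $H_2=-\frac m2(p^2-\lambda^2s^2)$ for some $m$. At $\beta=1$ we have $y=-s-2\Gamma p$ and $\dot y=-p$. Hence $m=q+O(\beta-1)$.

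**Fast plane.** Write $x=z+w$ with $\dot z=i\omega z$ and $\dot w=-i\omega w$, and put $I=zw$. Real points have $w=\bar z$. At $\beta=1$ we have $y=(1-4\Gamma^2)x-2\Gamma\dot x$ and $H_2=2q^2I$.

We denote $X=(s,p)$ and $U=(X,z,w)$.

### 2.2 Perturbative Solution

#### 2.2.1 Normal form

The Poisson bracket with $H_2$ acts on the products of $z^jw^l$ with homogeneous polynomials in $X$. Its eigenvalues there have modulus $|j-l|\omega+O(|\lambda|)$, so it is invertible for $j\ne l$. Since $H$ is even, two steps of Birkhoff normalization give an odd canonical transformation, analytic in $(\beta,\Gamma)$, after which
$$
H=K(X,I)+O(|U|^8).
$$

The quartic part of $K$ is the average of the quartic part of $H$ over the fast rotation. At $\beta=1$, $p=0$, this is the time average along the linear solution
$$
x=s+\xi,\qquad y=-s+\eta,\qquad \eta=(1-4\Gamma^2)\xi-2\Gamma\dot\xi ,
$$
where $\langle\xi^2\rangle=2I$ and $\langle\dot\xi^2\rangle=2qI$. After integration by parts the average is
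$$
\big\langle\alpha x^3y-2\Gamma\big(ax^2y+\tfrac b3y^3\big)\dot x\big\rangle .
$$
The coefficient of $s^4$ is $-\alpha$. The coefficient of $s^2$ is
$$
3\alpha\langle\xi\eta-\xi^2\rangle-2\Gamma(a+b)\langle\eta\dot\xi\rangle=-24\alpha\Gamma^2I+8\Gamma^2q(a+b)I=\kappa I .
$$
Therefore
$$
K=K(0,I)-\tfrac m2(p^2-\lambda^2s^2)+\kappa Is^2-\alpha s^4+\cdots .\tag{3}
$$
The dots stand for quartic terms with a factor $p$ or $\beta-1$ and for sextic terms. All of them are even in $X$ and vanish at $X=0$.

We next make the plane $X=0$ exactly invariant, by a symmetric version of Lyapunov's center theorem. Look for complex solutions $U(\varpi t)$ with $U(\theta+\pi)=-U(\theta)$. Only odd harmonics occur and $|\lambda|$ is small. Hence the linear problem at $\varpi=\omega$ has the kernel $U_0=(0,ze^{i\theta},we^{-i\theta})$ and is invertible on the other Fourier modes. The implicit function theorem gives those modes as analytic functions of $(z,w,\varpi,\beta,\Gamma)$. They are of seventh order in $(z,w)$, because the vector field of $K$ along $U_0$ contains none of them.

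The two remaining equations say that $(z,w)$ is a critical point of the action of the resulting loop. The action is invariant under shifts of $\theta$, so it depends on $(z,w)$ only through $I$. Up to a non-zero factor it equals $(\varpi-\omega)I+O(I^2)$. Its $I$-derivative thus vanishes for an analytic function $\varpi(I)$. The value of the loop at $\theta=0$ is an odd map $\Phi(z,w)$, real on real points and equal to $(0,z,w)$ up to seventh-order terms, such that $\Phi(ze^{i\varpi t},we^{-i\varpi t})$ is a solution.

Make the substitution $U\mapsto(X,0,0)+\Phi(z,w)$. It changes $H$ by $O(|U|^8)$ and the vector field by $O(|U|^7)$. The equations become
$$
\dot s=-\frac{K_p}{m}+R_1,\quad \dot p=\frac{K_s}{m}+R_2,\quad \dot z=i\Omega z+R_3,\quad \dot w=-i\Omega w+R_4 .\tag{4}
$$
Here $\Omega(X,I)$ is the fast frequency of $K$, corrected by a function of $I$ so that $\Omega(0,I)=\varpi(I)$. The remainders then vanish at $X=0$, and so
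$$
R_j=O(|X|\,|U|^6).
$$
For small $I>0$, the real circle $X=0$, $|z|^2=I$ is a periodic orbit $\gamma_I$. Its energy is $h(I)=2q^2I\,[1+O(|\beta-1|+I)]$.

#### 2.2.2 Stable and unstable manifolds

Fix $M\ge1$, and then a small $\varepsilon_0$. Call a point $(z_0,w_0,\beta,\Gamma)$ *admissible* if $\beta$, $\Gamma$ and $I=z_0w_0$ are real, $|z_0|=|w_0|$, and
$$
\varepsilon^2:=\beta-1+\kappa I\in(0,\varepsilon_0^2),\qquad |I|\le M\varepsilon^2 .\tag{5}
$$
Negative values of $I$, which correspond to complex orbits, are allowed. At fixed $\Gamma$ the conditions (5) are convex in $(\beta,I)$. The admissible set is therefore connected at fixed $\Gamma$, and also at fixed $(\beta,\Gamma)$.

Divide (4) by $\Omega$ and call the new time $\theta$. Near an admissible point, put
$$
s=\varepsilon S,\quad p=\varepsilon^2P,\quad z=\varepsilon Ze^{i\theta},\quad w=\varepsilon We^{-i\theta},\quad \tau=\varepsilon\theta,\quad \beta-1=\varepsilon^2\mu .
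$$
With $Y=(S,P)$ and primes for $d/d\tau$, we obtain
$$
\begin{aligned}
S'&=q^{-1/2}P+O(\varepsilon|Y|),\\
P'&=q^{-3/2}\big[2(\mu+\kappa ZW)S-4\alpha S^3\big]+O(\varepsilon|Y|),\\
Z',\,W'&=O(\varepsilon^5|Y|).
\end{aligned}\tag{6}
$$
The error terms are holomorphic in the variables and in $(\mu,\Gamma)$, with bounds uniform in real $\tau$. At the admissible point $\mu+\kappa Z_0W_0=1$. Without the error terms, there is then a solution $Y_0$ with
$$
S_0=\alpha^{-1/2}\operatorname{sech}k\tau,\qquad k=\sqrt2/q .
$$

We solve (6) on $\tau\le0$ with $P(0)=0$, in the Banach space where $Y$, $Z-Z_0$ and $W-W_0$ are $O(e^{k\tau/2})$. The linearization of the truncated problem is invertible there. Indeed, $Z$ and $W$ are found by integration from $-\infty$. The $Y$-equation has limiting exponents $\pm k$, so it is solvable, uniquely up to a multiple of $Y_0'$. The condition on $P(0)$ fixes that multiple, because $S_0''(0)\neq0$.

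By Cauchy's estimate the error terms are $C^1$-small in this space. The contraction principle gives a locally unique solution, holomorphic in $(Z_0,W_0,\mu,\Gamma)$ on a complex ball whose radius does not depend on $\varepsilon$. At the admissible point $Y=Y_0+O(\varepsilon)$. The same construction applies on $\tau\ge0$.

Let $\Psi^u(z_0,w_0)$ and $\Psi^s(z_0,w_0)$ be the values of $(z,w)$ at $\tau=0$ for these two solutions. On a ball of radius of order $\varepsilon$,
$$
\Psi^{u,s}=\mathrm{id}+O(\varepsilon^6),\qquad D\Psi^{u,s}=\mathrm{Id}+O(\varepsilon^5).\tag{7}
$$
We can therefore define
$$
G^{u,s}=I\circ(\Psi^{u,s})^{-1},\qquad \Delta=G^u-G^s .
$$
The unscaled equations and boundary conditions do not involve $\varepsilon$. By local uniqueness, nearby admissible points give the same solutions. Thus $\Delta$ is a single holomorphic function along the admissible set, and the identity theorem applies to it.

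For real data, $\gamma_I$ is hyperbolic, since the linearization of the $Y$-equations at $Y=0$ is $O(\varepsilon)$-close to a constant saddle. The solutions just constructed fill one branch of each of its manifolds $W^u$ and $W^s$.

For $\beta>1$ and $z_0=w_0=0$, they are separatrices of the origin. Put
$$
d(\beta,\Gamma)=|\Psi^u(0)-\Psi^s(0)|^2,
$$
which is real-analytic for $1<\beta<1+\varepsilon_0^2$. On real points, $G^{u,s}$ vanishes only at $\Psi^{u,s}(0)$. Consequently
$$
d(\beta,\Gamma)\ne0\quad\Longrightarrow\quad\Delta(\cdot,\cdot,\beta,\Gamma)\not\equiv0 .\tag{8}
$$

### 2.3 Exact Splitting of the Separatrix

Suppose that $\Gamma a=\Gamma b=0$, and rescale $x,y$ so that $\alpha=1$. For the moment, $\beta>1$ and $\Gamma$ are arbitrary. Eliminating $y$ from (1) gives
$$
x^{(4)}+(q+6x^2)\ddot x+6x\dot x^2+(x+x^3)(1+3x^2)-\beta^2x=0 .\tag{9}
$$
This equation is invariant under $t\to-t$, even for $\Gamma\neq0$. On a separatrix of the origin it integrates to
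$$
2\dot x\,x^{(3)}-\ddot x^2+(q+6x^2)\dot x^2+(x+x^3)^2-\beta^2x^2=0 .\tag{10}
$$
Call an orbit a *simple loop* if it lies on both the stable and the unstable separatrix, and there is exactly one time at which $\dot x=0$ and $x\ne0$.

**There is no simple loop for any $\beta>1$ and any $\Gamma$.** Suppose one exists. Up to a change of sign, we may take $x\ge0$, with its maximum $x_1$ at $t=0$. The solution $x(-t)$ lies on the same unstable branch and has its maximum at the same time. Hence $x(t)$ is even.

For $t<0$ we have $\dot x>0$, so $\dot x^2=f(x)$ with $f$ analytic on $(0,x_1)$. Near the origin the separatrix is an analytic graph over $x$, symmetric under a change of sign of all variables. Hence $f$ is also analytic at $0$, and even. Eq. (10) becomes
$$
ff''-\tfrac14f'^2+(q+6x^2)f+(1-\beta^2)x^2+2x^4+x^6=0 .\tag{11}
$$

Write $f=\lambda^2x^2-\sum_{n\ge2}c_nx^{2n}$, and define
$$
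B_{ij}=2i^2+2j^2-ij-i-j,\qquad \nu_n=q+2\lambda^2(2n^2-2n+1).
$$
Both are positive for $i,j,n\ge1$, the second because $q+2\lambda^2=\sqrt{q^2+4(\beta^2-1)}$. Comparing coefficients in (11) gives
$$
\begin{aligned}
\nu_2c_2&=2+6\lambda^2,\\
\nu_3c_3&=(2c_2-1)(4c_2-1),\\
\nu_nc_n&=(2B_{2,n-1}c_2-6)\,c_{n-1}+\sum_{\substack{i+j=n+1\\ i,j\ge3}}B_{ij}c_ic_j\qquad(n\ge4).
\end{aligned}
$$
Since $q\le2$, we have $c_2\ge(2+6\lambda^2)/(2+10\lambda^2)>3/5$. Also $B_{2,n-1}\ge15$ for $n\ge4$. By induction, $c_n>0$ for every $n\ge2$.

Let $R$ be the radius of convergence. By Pringsheim's theorem, $x=R$ is a singular point of $f$ if $R$ is finite. Thus $R\ge x_1$. The series shows that $f/x^2$ is concave and strictly decreasing on $(0,x_1)$, and it vanishes at $x_1$. So $\ddot x(0)=\frac12f'(x_1-)<0$. Now $x$ and $\dot x^2$ are analytic functions of $t^2$ near $t=0$, and the first is invertible. Hence $f$ is analytic at $x_1$, and $R>x_1$.

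On $(x_1,R)$ the function $f$ is negative and decreasing. The increasing function $\rho=(-f)^{3/4}$ satisfies
$$
\tfrac43\rho''=(q+6x^2)\rho^{-1/3}-\big[(1-\beta^2)x^2+2x^4+x^6\big]\rho^{-5/3}.
$$
Away from $x_1$ this gives $|\rho''|\le C(1+x^6)$. If $R$ were finite, $\rho$ and $\rho'$ would have finite limits at $R$, with $\rho>0$. The equation would then continue $f$ analytically through $R$, which is impossible. So $R=\infty$, and $|f|$ grows at most polynomially. This contradicts the positivity of all the $c_n$, and the claim is proved.

**Consequence for $d$.** Let $\beta-1=\varepsilon^2$ be small, and suppose $d=0$. The two separatrices meet $p=0$ with the same $z,w$ and the same energy. They also have the same $s$, because $\partial H/\partial s=-2\varepsilon^3+O(\varepsilon^4)$ for $s=\varepsilon+O(\varepsilon^2)$. They therefore form a single orbit.

On this orbit $z,w=O(\varepsilon^6)$, and (4) gives $\dot U=O(\varepsilon^2)$, $\ddot U=O(\varepsilon^3)$ and $\ddot s=\dot p+O(\varepsilon^4)$. Since $x=s+z+w+O(|U|^3)$, it follows that
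$$
x=\varepsilon S_0+O(\varepsilon^2),\qquad q\ddot x=\varepsilon^3(2S_0-4S_0^3)+O(\varepsilon^4).
$$
By (10), a point with $\dot x=0$ and $x\neq0$ has $x^2\ge\beta-1=\varepsilon^2$. All such points thus lie in the time interval where $S_0^2\ge3/4$. On that interval $\ddot x<0$, so there is only one of them. The orbit would be a simple loop. We conclude that
$$
d(\beta,\Gamma)\ne0\quad\text{for all }\beta\in(1,1+\varepsilon_0^2),\quad\text{if }\Gamma a=\Gamma b=0 .\tag{12}
$$

### 2.4 Dynamics near the Threshold

#### 2.4.1 Regular Dynamics

Let $\beta>1$, and consider an orbit with $|U|\le c\lambda$ for all time. By (4), the variables $\xi_\pm=\lambda s\pm p$ satisfy
$$
\dot\xi_\pm=\pm\lambda\xi_\pm+O(|U|^2|X|)=\pm\lambda\xi_\pm+O\big(c^2\lambda(|\xi_+|+|\xi_-|)\big).
$$
For small $c$ this gives $\frac{d}{dt}(\xi_+^2-\xi_-^2)\ge\lambda(\xi_+^2+\xi_-^2)$. If $\xi_+^2-\xi_-^2$ were non-zero at some time, it would be unbounded in the future or in the past. It thus vanishes identically, and so does $X$. The orbit is the origin or some $\gamma_I$, which proves (iii).

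If $|\Gamma|>1/\sqrt2$, the eigenvalues at $\beta=1$ are $0,0,\pm\sqrt{-q}$, the last two being real. By the center manifold theorem with a parameter, all orbits that stay in a fixed small ball lie on a surface when $\beta$ is near $1$. Flows on surfaces have zero entropy [16]. This proves the last statement of Result 1.

#### 2.4.2 Chaotic Dynamics

We use the following theorem of Burns and Weiss [13]. If the stable and unstable manifolds of a hyperbolic periodic point of a surface diffeomorphism cross topologically, with any order of contact, then some iterate has a compact invariant set that factors onto the full shift on two symbols. The construction takes place near the periodic and homoclinic orbits, so it applies to Poincaré maps.

**From $\Delta\not\equiv0$ to chaos.** Fix $(\beta,\Gamma)$ with $\Delta(\cdot,\cdot,\beta,\Gamma)\not\equiv0$. Let $J$ be a compact interval of admissible values of $I$ on which $I\ge\varepsilon^8$. We show that, for all but finitely many $I\in J$, the level $H=h(I)$ contains a chaotic set of size $O(\varepsilon)$.

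On $p=0$, $\big||z|^2-I\big|<\varepsilon^5$, $s=O(\varepsilon)$, Eq. (3) gives
$$
H-h(I)=\varepsilon^2s^2-\alpha s^4+O(\varepsilon^5).
$$
This has a unique, simple zero near $s=\varepsilon/\sqrt\alpha$. The zeros form a surface $\Sigma$ with coordinate $z$. On it $\dot p\neq0$, so the symplectic form restricts to an area form on $\Sigma$.

The manifolds $W^{u,s}(\gamma_I)$ meet $\Sigma$ in the curves $C^{u,s}=\Psi^{u,s}(\{|z_0|^2=I\})$. By (7) and $\sqrt I\ge\varepsilon^4$, these are analytic graphs $|z|=r^{u,s}(\arg z)$. The symplectic form vanishes on $W^{u,s}$. By Stokes' theorem, $\oint(P_xdx+P_ydy)$ takes the same value on $C^u$, $\gamma_I$ and $C^s$. The signed area between $C^u$ and $C^s$ is therefore zero. Hence $r^u-r^s$ either vanishes identically or changes sign.

Suppose it vanished identically for infinitely many $I\in J$. Then $\Delta$ would vanish on an accumulating family of level curves of $G^u$. It would vanish on an open subset of the real plane $w=\bar z$, and hence identically, contrary to assumption. For each remaining $I$ the manifolds cross topologically, and the theorem of Burns and Weiss applies.

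**Continuation in the parameters.** If $\Gamma=0$ or $a=b=0$, then (8) and (12) give $\Delta(\cdot,\cdot,\beta,\Gamma)\not\equiv0$ for every $\beta$ slightly above $1$. In these cases $\kappa\le0$.

For other $a,b$, fix $\beta_1\in(1,1+\varepsilon_0^2)$. The analytic function $d(\beta_1,\cdot)$ is non-zero at $\Gamma=0$ by (12), so it has finitely many zeros in $[-\Gamma_0,\Gamma_0]$. Discard these zeros and the at most two non-zero roots of $\kappa$. We prove the conclusions of Result 1 for every remaining $\Gamma$. Since $\Gamma_0$ is arbitrary, the set $\mathcal D$ on which they fail then has the stated properties.

Let $\Gamma\neq0$ be a remaining value. Then $\kappa\ne0$, and the zeros of $d(\cdot,\Gamma)$ are isolated. They might still accumulate at $\beta=1$, and we bypass them by varying $I$.

Take $M\ge3/|\kappa|$, decreasing $\varepsilon_0$ if necessary. Let $I_1=\varepsilon_0^2/(2\kappa)$, which may be negative, and put $z_1=w_1=\sqrt{I_1}$. The point $(z_1,w_1,\beta,\Gamma)$ is admissible for all $\beta$ in a full neighbourhood of $1$. By (8) and connectedness at fixed $\Gamma$, the function $\Delta$ of $(z,w,\beta)$ does not vanish identically near $(z_1,w_1,1)$. Hence
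$$
\Delta=(\beta-1)^j\,\Delta_1(z,w,\beta),\qquad \Delta_1(\cdot,\cdot,1)\not\equiv0,
$$
for some integer $j\ge0$. There is thus a $\delta>0$ such that $\Delta(\cdot,\cdot,\beta,\Gamma)\not\equiv0$ near $(z_1,w_1)$ for $0<|\beta-1|<\delta$. By connectedness at fixed $(\beta,\Gamma)$, the same holds near every admissible point with these parameters, including the real ones.

For $\beta>1$, let $J$ be the interval where $(\beta-1)^3\le h(I)\le c(\beta-1)$. If $c$ and $\delta$ are small, then on $J$ the number $\varepsilon^2$ is comparable to $\beta-1$ and $\varepsilon^8\le I\le\varepsilon^2$. This proves (i).

For $\beta<1$ and $\kappa>0$, let $J=[\,2(1-\beta)/\kappa,\ 3(1-\beta)/\kappa\,]$. On it $1-\beta\le\varepsilon^2\le2(1-\beta)$ and $\varepsilon^8\le I\le M\varepsilon^2$. This proves (ii), and Result 1 is established.

## 3 Non-$\mathcal{PT}$-symmetric non-Hamiltonian system

The second model of [4] is
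$$
\begin{aligned}
&\ddot x+2\Gamma Q\dot x+x+\beta y+\alpha x^3=0,\\
&\ddot y-2\Gamma Q\dot y+y+\beta x+\tilde\alpha y^3=0,
\end{aligned}\tag{13}
$$
with the same $Q$. Put $\alpha=\alpha_0+\sigma$ and $\tilde\alpha=\alpha_0-\sigma$. The model is not $\mathcal{PT}$-symmetric when $\sigma\neq0$. The auxiliary symbols of this section are independent of those of Sec. 2.

**Result 2.** *Fix $\alpha_0>0$, $\beta>1$, $L>0$ and real $a,b$ such that*
$$
(a+b)\,\beta\,(11\beta-7)\neq3\alpha_0(2\beta-1).\tag{14}
$$
*For all sufficiently small $\sigma\ne0$ and all $|\Gamma|\le L|\sigma|$, Eq. (13) has a chaotic set. Its entropy is at least $\sqrt{\beta-1}\,\ln2\,/\,(3\ln|\sigma|^{-1})$.*

The function $\beta(11\beta-7)/(2\beta-1)$ increases from $4$ for $\beta\ge1$. Condition (14) therefore excludes at most one $\beta$, and none if $a+b\le0$ or $4(a+b)\ge3\alpha_0$.

### 3.1 Perturbative Solution

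By exchanging $x$ and $y$ we may assume $\sigma>0$. Put
$$
x=\sigma V+u,\quad y=\sigma V-u,\quad g=\Gamma/\sigma,\quad \lambda^2=\beta-1,\quad \Omega^2=\beta+1,\quad k=\Omega/\lambda .
$$
Eq. (13) becomes
$$
\begin{aligned}
&\ddot u-\lambda^2u+\alpha_0u^3=-\sigma^2\big(2gQ\dot V+3\alpha_0uV^2+3u^2V+\sigma^2V^3\big),\\
&\ddot V+(\Omega^2+3\alpha_0u^2)V=-u^3-2gQ\dot u-\sigma^2\big(\alpha_0V^3+3uV^2\big).
\end{aligned}\tag{15}
$$
Define the scaled mechanical energy $e$ by
$$
2\sigma^2e=\tfrac12(\dot x^2+\dot y^2+x^2+y^2)+\beta xy+\tfrac14(\alpha x^4+\tilde\alpha y^4).
$$
It satisfies $\dot e=-4gQ\dot u\dot V$ exactly. All estimates below are uniform for $|g|\le L$.

At $\sigma=0$ the first equation has the solution $u_0=A\operatorname{sech}\lambda t$, with $A^2=2\lambda^2/\alpha_0$. With $Q_0=1-(a+b)u_0^2$, the other equations reduce to
$$
\ddot V+(\Omega^2+6\lambda^2\operatorname{sech}^2\lambda t)V=-u_0^3-2gQ_0\dot u_0,\qquad \dot e=-4gQ_0\dot u_0\dot V .\tag{16}
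$$
The homogeneous equation has a reflectionless Pöschl-Teller potential, and is solved by
$$
\psi=\frac{e^{i\Omega t}}{n_0}\big(2-k^2-3\operatorname{sech}^2\lambda t-3ik\tanh\lambda t\big),\qquad n_0^2=(1+k^2)(4+k^2).
$$
Here $\psi(-t)=\bar\psi(t)$, $|\psi(\pm\infty)|=1$ and $\operatorname{Im}(\bar\psi\dot\psi)=\Omega$. By parity, the integrals
$$
J_1=\int_{-\infty}^{\infty}u_0^3\psi\,dt,\qquad J_2=\int_{-\infty}^{\infty}Q_0\dot u_0\dot\psi\,dt
$$
are real, while $\int Q_0\dot u_0\psi\,dt$ is imaginary.

Write $V=\operatorname{Re}(\zeta\psi)$ and $\dot V=\operatorname{Re}(\zeta\dot\psi)$. Variation of constants gives $\dot\zeta=i\bar\psi\,(u_0^3+2gQ_0\dot u_0)/\Omega$. The values $(\zeta,e)$ at $t=-\infty$ are therefore carried to
$$
\zeta+c,\qquad e+g\,(c_1-4J_2\operatorname{Re}\zeta)\tag{17}
$$
at $t=+\infty$. The constants $c$ and $c_1$ are bounded for $|g|\le L$, and $\operatorname{Im}c=J_1/\Omega$.

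To evaluate $J_1$ and $J_2$, put $\tau=\lambda t$ and
$$
I_n=\int_{-\infty}^{\infty} e^{ik\tau}\operatorname{sech}^n\tau\,d\tau,\qquad M_n=n_0\int_{-\infty}^{\infty}\psi\operatorname{sech}^n\tau\,d\tau .
$$
We have $I_1=\pi\operatorname{sech}(\pi k/2)>0$. Integration by parts gives
$$
I_{n+2}=\frac{n^2+k^2}{n(n+1)}I_n,\qquad M_n=\Big(2-k^2+\frac{3k^2}n\Big)I_n-3I_{n+2}.
$$
Thus
$$
M_1=I_3,\qquad M_3=-\tfrac14(1+k^2)I_3,\qquad M_5=-\tfrac1{24}(1+k^2)(9+k^2)I_3 .
$$
In particular $J_1=A^3M_3/(n_0\lambda)\neq0$. Next, $J_2=-\int\big(u_0-\frac{a+b}3u_0^3\big)\ddot\psi\,dt$. The equation for $\psi$ and the value $k^2=(\beta+1)/(\beta-1)$ give
$$
\begin{aligned}
J_2&=\frac{\lambda A}{n_0}\Big[k^2M_1+6M_3-\frac{(a+b)A^2}{3}\big(k^2M_3+6M_5\big)\Big]\\
&=\frac{AI_3}{n_0\lambda}\Big[\frac{(a+b)\beta(11\beta-7)}{3\alpha_0}-(2\beta-1)\Big].
\end{aligned}
$$
Condition (14) says precisely that $J_2\neq0$.

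### 3.2 Poincaré Map

Let $\Sigma$ be the section $\dot u=0$ near $u=A$. For bounded $(V,\dot V,e)$, the definition of $e$ determines $u=A+O(\sigma^2)$ on $\Sigma$. We label a point of $\Sigma$ by the values $(\zeta,e)$ at $t=-\infty$ of the solution of (16) with the same $(V,\dot V,e)$ at $t=0$. This change of coordinates is affine and invertible, and it changes $e$ by $g$ times an affine function. Put $\ell=\frac12\Omega^2|\zeta|^2-e$, and define
$$
\begin{aligned}
e_1&=e+g\,(c_1-4J_2\operatorname{Re}\zeta),\\
\ell_1&=\tfrac12\Omega^2|\zeta+c|^2-e_1=\ell+\operatorname{Re}(\bar B\zeta)+c_2,\\
\zeta_1&=(\zeta+c)\,e^{\,i\chi-ik\ln\ell_1}.
\end{aligned}\tag{18}
$$
Here $c_2$ is bounded and $B=\Omega^2c+4gJ_2$, so that $\operatorname{Im}B=\Omega J_1\ne0$.

**Form of the map.** *For a suitable real $\chi=\chi(\sigma)$, the return map to $\Sigma$ agrees with (18) up to $O(\sigma)$ in $C^1$, on compact subsets of $\{\ell_1>0\}$. The error in $e_1$ is $O(|g|\sigma)$.*

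To prove this, let $t_\sigma=\lambda^{-1}\ln\sigma^{-1}$ and $r=u-u_0$. Allow the initial data $(V,\dot V,e)$ to range over a bounded complex set. For $0\le t\le t_\sigma$, as long as $V,\dot V$ stay bounded and $|r|+|\dot r|\le\sigma^{7/4}e^{\lambda t}$, Eq. (15) gives
$$
\ddot r=(\lambda^2-3\alpha_0u_0^2)\,r+O(\sigma^2).\tag{19}
$$
Since $u_0^2$ is integrable, Gronwall's inequality yields $|r|+|\dot r|=O(\sigma^2e^{\lambda t})$.

The equation for $V$ then differs from (16) by $O(\sigma^2e^{\lambda t}+\sigma e^{-\lambda t})$, whose integral is $O(\sigma)$. Because $\psi$ and $\dot\psi$ are bounded, $(V,\dot V)$ differs from the solution of (16) by $O(\sigma)$. Likewise $e$ differs by $O(|g|\sigma)$. These bounds improve the assumed ones, so they hold on all of $[0,t_\sigma]$. Eq. (19) also gives
$$
\frac{d}{dt}(\lambda r-\dot r)=-\lambda(\lambda r-\dot r)+O(\sigma^2),
$$
so $\lambda r-\dot r=O(\sigma^2)$.

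Introduce $\xi=(\lambda u+\dot u)/\sigma$ and $\eta=(\lambda u-\dot u)/\sigma$. For bounded $(\xi,\eta,V,\dot V)$ we have
$$
\dot\xi=\lambda\xi+O(\sigma),\quad \dot\eta=-\lambda\eta+O(\sigma),\quad \ddot V+\Omega^2V=O(\sigma),\quad \dot e=O(|g|\sigma),\tag{20}
$$
and $2e=\dot V^2+\Omega^2V^2-\xi\eta+O(\sigma^2)$.

At $t=t_\sigma$, the estimates above and (17) give $\eta=4\lambda A+O(\sigma)$ and $\xi\eta=2\ell_1+O(\sigma)$. In the same way, the flow over the time $-t_\sigma$ maps a bounded part of $\Sigma$ onto a hypersurface $\xi=4\lambda A+O(\sigma)$. By Cauchy's estimate, these statements hold in $C^1$ with respect to the initial data.

If $\ell_1>0$, the flow (20) reaches that hypersurface transversally after the time
$$
T=\lambda^{-1}\ln(8\lambda^2A^2/\ell_1)+O(\sigma).
$$
The total return time is $2t_\sigma+T$. The amplitude $\zeta+c$ is rotated through $\Omega(2t_\sigma+T)$, plus the constant phase difference of $\psi e^{-i\Omega t}$ between $+\infty$ and $-\infty$. This is (18), with the stated errors.

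### 3.3 Chaotic Dynamics

Write $\zeta=\rho e^{i\varphi}$ and use the coordinates $(\varphi,\ell,e)$, so that $\rho=\sqrt{2(e+\ell)}/\Omega$. Fix a large number $N$, independent of $\sigma$ and $g$. Call a curve *good* if it is a $C^1$ graph over a $\varphi$-interval of length $4\pi$ with
$$
0<\ell\le1,\qquad N\le e\le3N,\qquad |d\ell/d\varphi|\le1,\qquad |de/d\varphi|\le1 .
$$

**The two channels.** Along a good curve $\rho$ is of order $\sqrt N$, and
$$
\ell_1/\rho=|B|\cos(\varphi-\arg B)+O(N^{-1/2})
$$
in $C^1$. Hence $\ell_1$ has simple zeros, away from the ends of the curve, near both values $\varphi=\arg B\pm\pi/2$ modulo $2\pi$. At these zeros
$$
\cos\varphi=\mp\operatorname{Im}B/|B|+O(N^{-1/2}).
$$
Since $J_1J_2\neq0$, the quantity $c_1-4J_2\operatorname{Re}\zeta$ is of exact order $\sqrt N$ near them, with opposite signs. So $e_1\ge e$ near one zero and $e_1\le e$ near the other.

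Select the first zero if $e\le2N$ somewhere on the curve, and the second otherwise. The variation of $e$ along the curve is at most $4\pi$, and $e_1-e=O(\sqrt N)$. In both cases, therefore, $N\le e_1\le3N$. This remains true for the exact return map, because its error in $e_1$ carries the factor $g$.

**Stretching.** Parametrize the arc $0<\ell_1\le1$ next to the selected zero by $\ell_1$. The derivatives of $e_1$ and $\arg(\zeta+c)$ along it are bounded by a constant $C_0$, the same for all good curves. Thus $\varphi_1=\arg\zeta_1$ satisfies
$$
\Big|\frac{d\varphi_1}{d\ell_1}+\frac k{\ell_1}\Big|\le C_0 .
$$
Choose $\ell_*\le1/2$ with $k/\ell_*\ge2+3C_0$. Choose disjoint compact intervals $K_1,K_2\subset(0,\ell_*)$, on each of which $k\ln\ell_1$ varies by $9\pi$.

Under (18), the subarc $\ell_1\in K_j$ is mapped to a graph over a $\varphi_1$-interval of length at least $6\pi$, with both slopes at most $1/2$. By Sec. 3.2, its image under the exact map contains a good curve when $\sigma$ is small.

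**Symbolic dynamics.** Let
$$
R_j=\{N\le e\le3N,\ 0\le\ell\le1,\ \ell_1\in K_j\},\qquad j=1,2 .
$$
These are disjoint compact subsets of $\Sigma$. Every good curve has, in each $R_j$, a subarc that is mapped onto a good curve. Taking nested subarcs, we find a forward orbit that visits $R_1$ and $R_2$ in any prescribed order. By compactness, the same holds for two-sided sequences.

The maximal invariant subset of $R_1\cup R_2$ is thus compact and factors onto the full shift on two symbols. The return time on it is $2t_\sigma+O(1)\le3t_\sigma$. The orbits through it form a chaotic set of entropy at least $\ln2/(3t_\sigma)$, which proves Result 2.

## 4 Conclusions & Discussions

We have proved that both VdPD models of [4] are chaotic. In the Hamiltonian model, small-amplitude chaos is attached to the linear threshold $\beta=1$. Apart from isolated values of $\Gamma$, it is present for every coupling slightly above $1$, for arbitrary Van der Pol coefficients and for loss-gain strengths up to the sharp bound $1/\sqrt2$. It is also present for every coupling slightly below $1$ when $\Gamma\neq0$ and $(2-4\Gamma^2)(a+b)>3\alpha$. This inequality fails for constant loss and gain, and it holds for every parameter set in the figures for the Hamiltonian model in [4]. The numerical value $1.05$ presumably marks where chaos becomes visible from the initial condition used there.

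In the non-Hamiltonian model, chaos needs neither a conserved energy nor $\mathcal{PT}$-symmetry. The asymmetry $\alpha\ne\tilde\alpha$ creates two channels in which the loss-gain terms do work of opposite signs, and this keeps the chaotic orbits bounded.

The results have limits. The number $\delta$, the set $\mathcal D$ and the allowed size of $\sigma$ are not computed, so we do not certify any particular simulation of [4]. We do not know whether $\mathcal D$ is always empty, and we make no claim about the measure of the chaotic sets. The arguments do not cover softening nonlinearities, couplings far from $1$ in the Hamiltonian model, or the case $\alpha=\tilde\alpha$ in the second model. The theorem of [9] may be useful for the $\mathcal{PT}$-symmetric part of the last case.
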